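\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[hypertexnames=false,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\title{Finding the KT partition of a weighted graph via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apers, Gawrychowski and Lee (APPROX'22) gave a randomized $\Oh(m\log^5 n)$ time algorithm for the
$(1+\eps)$-KT partition of a weighted graph, for $0\le\eps\le 1/16$. Two vertices share a part of this
partition exactly when no non-trivial $(1+\eps)$-near minimum cut separates them. We give a short
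proof of their theorem, which also lowers the running time to $\Oh(m\log^4 n)$. It takes tree packing
and the value of the minimum cut from Karger's framework (J.~ACM'00), and is otherwise self-contained.

The main idea is to write the cuts that 2-respect a spanning tree as the source--sink paths of a
directed acyclic graph of near-linear size, so that weight becomes length. We show that it is enough
to examine one shortest path through each node and each arc. One forward pass and one backward pass
find all of these.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights, and let
$\lambda(G)$ be the least weight of a cut in $G$. Karger \cite{Karger} showed how to compute
$\lambda(G)$ in randomized near-linear time. A cut is said to \emph{2-respect} a spanning tree if it
contains at most two of its edges. Karger builds $\Oh(\log n)$ trees, one of which a minimum cut is
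likely to 2-respect, and then searches the 2-respecting cuts of each tree. This approach has since been
made faster \cite{GMW20,MN20,GH26} and simpler \cite{BLS20}.

A second line of work, begun by Kawarabayashi and Thorup \cite{KT19} for simple graphs, contracts the
graph while preserving all of its light non-trivial cuts. Here a cut is \emph{non-trivial} if each side
has at least two vertices. The \emph{$(1+\eps)$-KT partition} describes the most that can be
contracted: it puts two vertices together unless a non-trivial cut of weight at most
$(1+\eps)\lambda(G)$ separates them. For $\eps=0$ it can be obtained from a cactus representation
\cite{KP09,LST21,HHS24}. For $\eps>0$ a cactus is no longer available, and there can be $\Omega(n^2)$
cuts to account for. Apers and Lee \cite{AL21} reduced the problem to finding a spanning forest of an
implicitly given graph, and asked for a classical near-linear time algorithm. Apers, Gawrychowski and
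Lee \cite{AGL22} supplied one, running in time $\Oh(m\log^5 n)$. To our knowledge theirs is the only
previous proof of a near-linear bound for weighted graphs and constant $\eps>0$.

\subsection{Our results}

We reprove the main theorem of \cite{AGL22}, over its whole range $0\le\eps\le1/16$, and save a
logarithmic factor.

Most of the work in \cite{AGL22} goes into the following problem. Given a spanning tree $T$, join two
of its edges if together they define a non-trivial near-minimum cut, and find a spanning forest of the
resulting graph $H$. Their solution simulates $\Oh(\log n)$ rounds of Bor\r{u}vka's algorithm, using a
data structure for ``categorical top two'' queries on colored edges. Every round has three cases.
Descendant pairs of edges are handled by two Euler tours. Independent pairs are handled by one of two
further procedures, according to whether the corresponding heavy paths interact. The total time is
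$\Oh(m\log^4 n)$.

We solve this problem deterministically in time $\Oh(m\log^3 n)$, with no rounds, no colors and no
distinction between kinds of pairs. Cuts that contain a single tree edge need no separate treatment
either. The only data structure is a binary tree with path copying. The applications in \cite{AGL22}
use the KT partition as a black box, so they carry over unchanged.

\subsection{Technical overview}

Let $\cB_\eps$ be the family of bipartitions of $V$ whose cuts have weight at most
$(1+\eps)\lambda(G)$, and let $\cB_\eps^{nt}$ consist of the non-trivial ones. The \emph{meet}
$\bigwedge\cB$ of a family $\cB$ of bipartitions is the partition of $V$ in which two vertices share a
part iff no member of $\cB$ separates them. The $(1+\eps)$-KT partition is thus
$\bigwedge\cB_\eps^{nt}$.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Given a weighted graph $G$ with $n$ vertices and $m$ edges, and $0\le\eps\le1/16$, a randomized
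algorithm finds $\bigwedge\cB_\eps$ and $\bigwedge\cB_\eps^{nt}$ with high probability in time
$\Oh(m\log^4 n)$.
\end{restatable}

The proof has three steps, each applied to every one of Karger's trees.

\begin{enumerate}
\item \emph{Cuts become paths.} In heavy path order, the $n\times n$ matrix of weights of 2-respecting
cuts is a sum of $\Oh(m\log^2 n)$ constant rectangles. We sweep through its rows with a segment tree
and keep all old versions. The versions together form a directed acyclic graph (DAG) in which every
matrix entry is the length of a path. The sweep is that of Bhardwaj, Lovett and Sandlund \cite{BLS20},
who use it to find one lightest cut without any case analysis. Old versions are kept by the standard
method of path copying \cite{ST86}.

\item \emph{One path per node and arc suffices.} Take a shortest source--sink path through each node
and each arc of the DAG, and keep those that are short enough. Their endpoints already connect every
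component of $H$ (Lemma~\ref{lem:dag}). This step is what replaces Bor\r{u}vka's algorithm. It is a
directed relative of Mehlhorn's method \cite{Meh88} for the minimum spanning tree of a distance
network, which takes one candidate per edge by extending the edge to its nearest terminals. Horton's
candidates for a minimum cycle basis \cite{Hor87} are in the same spirit.

\item \emph{Hashing gives the meet.} Each cut in the spanning forest gets a random string, and each
vertex is labeled by the XOR of the strings of the cuts that contain it. Both the use of a spanning
forest and the idea of hashing are due to Apers and Lee \cite{AL21}. We include the short proof.
\end{enumerate}

The contribution of this paper is the view of 2-respecting cuts as paths in a DAG, together with
step~2.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\oplus$ for both symmetric difference of sets and XOR of bit
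strings. A set \emph{separates} $u,v$ if it contains exactly one of them. Operations on weights and on
$\Oh(\log n)$-bit words take constant time. High probability means at least $1-n^{-c}$ for any fixed $c$.

\paragraph*{Graph notation}
For $S\subseteq V$, let $\Delta(S)$ be the set of edges whose endpoints $S$ separates, and let
$w(\Delta(S))$ be their total weight. We assume that $n\ge2$ and that $G$ is connected, so
$m\ge n-1$.\footnote{If $G$ is disconnected then $\lambda(G)=0$, and both meets are found in linear
time from the components. With at most three components, there are at most three bipartitions of weight
zero to inspect. With four or more, any two components are separated by a cut of weight zero with at
least two components on each side, so both meets are the partition into components.}

\paragraph*{Heavy path decomposition}
Root a spanning tree $T$ anywhere. Let $v^\downarrow$ and $v^\uparrow$ be the sets of descendants and
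of ancestors of $v$, both including $v$. Following \cite{ST83}, each non-leaf vertex designates a child
with the most descendants as \emph{heavy}. While working with $T$ we identify $V$ with $[n]$ by a
preorder traversal that visits heavy children first. In particular the root is $1$.

Walk from $v$ up to the root. A step from a heavy child lowers the vertex number by exactly one, and
any other step at least doubles the number of descendants. So $v^\uparrow$ is a union of at most
$1+\log_2 n$ intervals. After $\Oh(n)$ preprocessing, in which every vertex records the top of its run
of heavy steps, these intervals can be listed in order in time $\Oh(\log n)$. Define
\[
P(u,v)=u^\uparrow\oplus v^\uparrow .
\]
By merging two such lists, we can write $P(u,v)$ and its complement as disjoint unions of
$\Oh(\log n)$ intervals in time $\Oh(\log n)$.

\paragraph*{Algorithmic preliminaries}
The following is the only result we use without proof. The algorithm of \cite{AGL22} starts from the
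same tree packing.

\begin{theorem}[Karger \cite{Karger}; for near-minimum cuts see {\cite[Theorem 24]{AL21}}]
\label{thm:karger}
With high probability, $\lambda(G)$ can be computed in time $\Oh(m\log^3 n)$. With high probability, in
time $\Oh(m\log^2 n+n\log^4 n)$ one can construct $\Oh(\log n)$ spanning trees such that each cut of
weight at most $\frac{17}{16}\lambda(G)$ 2-respects at least one of them.
\end{theorem}

\section{Data structures}

A \emph{rectangle} of weight $c$ is an $n\times n$ matrix that equals $c$ on $I\times J$, for two
intervals $I,J\subseteq[n]$, and is zero elsewhere. It is specified by $c$ and the endpoints of $I$ and
$J$. We will store a sum of rectangles in the following form.

\begin{definition}[path representation]
A path representation of an $n\times n$ matrix $M$ is a DAG with real arc lengths, whose sources are
$a_1,\ldots,a_n$ and whose sinks are $b_1,\ldots,b_n$, such that for all $i,j$ there is exactly one path
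from $a_i$ to $b_j$, and its length is $M[i,j]$.
\end{definition}

\begin{lemma}
\label{lem:represent}
Given $N$ rectangles, a path representation of their sum $M$ can be built in time $\Oh(n+N\log n)$.
\end{lemma}

\begin{proof}
Begin with a balanced binary tree with leaves $b_1,\ldots,b_n$, whose arcs point toward the leaves and
have length zero. The \emph{range} of a node is the interval of leaf indices below it. We will add
copies of internal nodes. A copy has the range of its original, and its two arcs lead to nodes with the
same two subranges. Hence from any node $z$ there is exactly one path to $b_j$ for each $j$ in the range
of $z$. Denote its length by $z[j]$.

For an internal node $z$, an interval $J$ and a number $c$, the procedure $\textsc{Add}(z,J,c)$ returns
a new copy $z'$ of $z$, in which each of the two arcs $(z',y)$ is treated as follows.
\begin{itemize}
\item If the range of $y$ is disjoint from $J$, leave the arc as it is.
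\item If the range of $y$ is contained in $J$, add $c$ to the length of the arc.
\item Otherwise $y$ is not a leaf. Redirect the arc to $\textsc{Add}(y,J,c)$, keeping its length.
\end{itemize}
No old node is changed. By induction on height, $z'[j]=z[j]+c$ for $j\in J$, and $z'[j]=z[j]$ for the
other $j$ in the range. A recursive call is made only on a range containing an endpoint of $J$. There
are at most two of these per level, so the procedure takes time $\Oh(\log n)$.

Now bucket the rectangles by their first and last rows, let $z$ be the root of the initial tree, and do
the following for $i=1,\ldots,n$. For each rectangle, with columns $J$ and weight $c$, whose first row is
$i$, set $z\gets\textsc{Add}(z,J,c)$. For each one whose last row is $i-1$, set
$z\gets\textsc{Add}(z,J,-c)$. At this point $z[j]=M[i,j]$ for all $j$, and we create $a_i$ with an arc of
length zero to $z$. At the end, discard the nodes that no $a_i$ reaches. Each rectangle causes at most
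two calls, which gives the time bound.
\end{proof}

\section{Spanning forest of near-minimum 2-respecting cuts}

Fix a rooted spanning tree $T$, numbered as above. For $i,j\in[n]$ let
\[
S(i,j)=i^\downarrow\oplus j^\downarrow,\qquad \cost(i,j)=w\bigl(\Delta(S(i,j))\bigr).
\]
These sets describe all 2-respecting cuts, with the root standing in for a missing second edge.

\begin{proposition}
\label{prop:cuts}
\leavevmode
\begin{enumerate}
\item $S(i,j)$ separates $u,v$ iff $P(u,v)$ separates $i,j$.
\item The map $\{i,j\}\mapsto\Delta(S(i,j))$ is a bijection from pairs of distinct elements of $[n]$ to
cuts that 2-respect $T$. At most $n$ pairs give trivial cuts, and they can be listed in time $\Oh(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u\in i^\downarrow$ iff $i\in u^\uparrow$, both sides of item~1 say that an odd number of the four
statements $i\in u^\uparrow$, $j\in u^\uparrow$, $i\in v^\uparrow$, $j\in v^\uparrow$ are true.

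For item~2, name each tree edge by its lower endpoint. If $u$ is the parent of $v$ then $P(u,v)=\{v\}$.
So by item~1 the tree edges in $\Delta(S(i,j))$ are those named by $\{i,j\}\setminus\{1\}$. Each set of
one or two tree edges arises from exactly one pair, and a bipartition is determined by the tree edges it
cuts. Finally, $\Delta(\{v\})$ 2-respects $T$ iff $v$ has at most two incident tree edges, and its pair
can be read off from those edges.
\end{proof}

The goal of this section is the next theorem. When $X$ consists of the pairs that give trivial cuts and
the pairs that contain the root, it is the spanning forest theorem of \cite{AGL22} with one logarithm
fewer.

\begin{theorem}
\label{thm:forest}
Let $\beta\ge0$ and let $X$ be a set of $\Oh(n)$ unordered pairs from $[n]$. Let $H$ be the graph on
$[n]$ whose edges are the pairs $\{i,j\}\notin X$ with $i\ne j$ and $\cost(i,j)\le\beta$. A spanning
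forest of $H$ can be found deterministically in time $\Oh(m\log^3 n)$.
\end{theorem}

The heart of the proof is a lemma that makes no reference to cuts.

\begin{lemma}
\label{lem:dag}
Given a path representation of a matrix $M$ and a number $\beta$, in time linear in the size of the
representation we can compute a list $L$ of pairs such that
\begin{enumerate}
\item $M[i,j]\le\beta$ for every $(i,j)\in L$, and
\item whenever $M[i,j]\le\beta$, the indices $i$ and $j$ are connected in the undirected graph $([n],L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $z$, let $d^-(z)$ be the least length of a path from a source to $z$, and let $a_{s(z)}$ be a
source attaining it. Likewise let $d^+(z)$ be the least length of a path from $z$ to a sink, attained at
$b_{t(z)}$. Ties are broken arbitrarily. These values are computed by one pass in topological order and
one in reverse order, for which negative lengths are no obstacle. Form $L$ by two rules:
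\begin{align*}
&\text{for each node $z$,} &&\text{list $(s(z),t(z))$ if } d^-(z)+d^+(z)\le\beta;\\
&\text{for each arc $(y,z)$ of length $\ell$,} &&\text{list $(s(y),t(z))$ if } d^-(y)+\ell+d^+(z)\le\beta.
\end{align*}
The quantity compared with $\beta$ is the length of a path from the listed source to the listed sink, so
it equals the corresponding entry of $M$. This proves item~1.

The same quantity is also the least length of any source--sink path through the node or arc in
question. Suppose $M[i,j]\le\beta$, and let $a_i=z_0,z_1,\ldots,z_r=b_j$ be the path from $a_i$ to $b_j$.
Then every node and every arc of this path passes its test. Taking arcs and nodes alternately, we see that
\[
i=s(z_0),\ t(z_1),\ s(z_1),\ t(z_2),\ s(z_2),\ \ldots,\ s(z_{r-1}),\ t(z_r)=j
\]
is a walk in $([n],L)$. This proves item~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
By Proposition~\ref{prop:cuts}, an edge $\{u,v\}\in E$ contributes its weight to $\cost(i,j)$ exactly when
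\[
(i,j)\in (P\times\bar P)\cup(\bar P\times P),\qquad\text{where } P=P(u,v)\text{ and }\bar P=[n]\setminus P .
\]
Both $P$ and $\bar P$ are disjoint unions of $\Oh(\log n)$ intervals, so this contribution is a sum of
$\Oh(\log^2 n)$ rectangles. List these rectangles for all edges of $G$. For each $\{i,j\}\in X$, add
$1\times1$ rectangles of weight $\beta+1$ at $(i,j)$ and at $(j,i)$. We obtain $\Oh(m\log^2 n)$ rectangles
whose sum $M$ satisfies, for $i\ne j$, that $M[i,j]\le\beta$ iff $\{i,j\}$ is an edge of $H$.

Lemmas~\ref{lem:represent} and~\ref{lem:dag} now produce a list $L$ in time $\Oh(m\log^3 n)$. Apart from
loops and repetitions, $([n],L)$ is a subgraph of $H$ with the same connected components. A depth-first
search of it returns a spanning forest of $H$.
\end{proof}

\section{KT partition algorithm}

It remains to pass from spanning forests to the meet. For an edge $f=\{i,j\}$ of $H$ we write $S(f)$ for
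$S(i,j)$.

\begin{lemma}[cf.\ {\cite[Lemmas 29 and 31]{AL21}}]
\label{lem:labels}
Let $F$ be a spanning forest of $H$, and let each edge $f$ of $F$ carry a string $\rho_f$ of
$k=\Oh(\log n)$ bits. In time $\Oh(n)$ we can compute labels $h_T(v)\in\{0,1\}^k$ such that, for all
$u,v\in V$,
\[
h_T(u)\oplus h_T(v)=\bigoplus_{f\in E(F):\ S(f)\text{ separates }u,v}\rho_f .
\]
This sum has at least one term iff $S(f)$ separates $u,v$ for some edge $f$ of $H$.
\end{lemma}

\begin{proof}
Let $x(i)$ be the XOR of $\rho_f$ over the edges $f$ of $F$ incident to $i$. Compute
$h_T(v)=\bigoplus_{i\in v^\uparrow}x(i)$ for all $v$, from the root of $T$ downward. Then
$h_T(u)\oplus h_T(v)=\bigoplus_{i\in P(u,v)}x(i)$. Here $\rho_f$ occurs an odd number of times exactly
when $P(u,v)$ separates the endpoints of $f$. By Proposition~\ref{prop:cuts}, this is when $S(f)$
separates $u,v$.

If $P(u,v)$ separates the endpoints of an edge of $H$, then it separates the endpoints of some edge on
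the path joining them in $F$, so the sum has a term. The converse holds because $F$ is a subgraph of $H$.
\end{proof}

\begin{algorithm}[ht]
\caption{The meet of $\cB$, where $\cB$ is $\cB_\eps$ or $\cB_\eps^{nt}$, with $k=\lceil(c+2)\log_2 n\rceil$}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\lambda(G)$ and the trees of Theorem~\ref{thm:karger}. Set $\beta=(1+\eps)\lambda(G)$.
\For{each tree $T$}
  \State Let $X$ be empty for $\cB_\eps$, and the set of pairs giving trivial cuts for $\cB_\eps^{nt}$.
  \State Find a spanning forest $F$ of the graph $H$ of Theorem~\ref{thm:forest}.
  \State Give each edge of $F$ a fresh uniform $k$-bit string, and compute $h_T$ by Lemma~\ref{lem:labels}.
\EndFor
\State Sort the vertices by $h(v)=\bigoplus_T h_T(v)$, and output the classes of equal labels.
\end{algorithmic}
\end{algorithm}

\mainthm*

\begin{proof}
Run Algorithm~\ref{alg:main}. Line~1 succeeds with high probability, and we fix a successful outcome.
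This also fixes all the forests. By Proposition~\ref{prop:cuts} and the choice of $X$, the edges of the
graph $H$ for a tree $T$ correspond exactly to the members of $\cB$ that 2-respect $T$. As
$\eps\le1/16$, every member of $\cB$ appears for some tree.

Consider two vertices $u,v$. By Lemma~\ref{lem:labels}, $h(u)\oplus h(v)$ is the XOR of a fixed subset of
the independent random strings, and this subset is non-empty iff some member of $\cB$ separates $u,v$.
So if $u,v$ share a part of $\bigwedge\cB$, their labels agree. If they do not, $h(u)\oplus h(v)$ is
uniform and the labels agree with probability $2^{-k}$. By a union bound, the output is $\bigwedge\cB$
except with probability $n^2 2^{-k}\le n^{-c}$.

Line~1 takes time $\Oh(m\log^4 n)$. Each of the $\Oh(\log n)$ trees takes time $\Oh(m\log^3 n)$ by
Theorem~\ref{thm:forest} and Lemma~\ref{lem:labels}, and the final sort takes time $\Oh(n\log n)$.
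\end{proof}

\section{Discussion}

The constant $1/16$ enters only through Theorem~\ref{thm:karger}, since Theorem~\ref{thm:forest} holds
for every threshold $\beta$. The limitation noted in \cite{AGL22} still applies: for $\eps\ge1/2$, tree
packing does not guarantee that the relevant cuts 2-respect any of the trees.

Our proof makes two trade-offs, neither of which affects the statement of Theorem~\ref{thm:main}. It
stores the whole DAG, which takes $\Oh(m\log^3 n)$ space. It also uses randomness for the meet, which
\cite{AGL22} compute deterministically with a data structure for dynamic strings. Their routine can be
applied to our forests if randomness is to be confined to Theorem~\ref{thm:karger}.

Once a path representation is available, the remaining work for a tree is linear in its size. A single
lightest 2-respecting cut can be found in time $\Oh(m\log n)$ \cite{GMW20}, and it would be interesting
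to have an equally simple construction of a path representation within that bound.

\end{document}
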